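# Local Density of the Disordered Bose–Hubbard Model at All Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the local density of the Bose–Hubbard model with on-site disorder in the canonical ensemble. We prove that, away from zero density, the joint distribution of the local densities on any $n$ sites short of the whole lattice has probability density at most $\kappa^n$. The bound is uniform in the system size and holds in every dimension and phase, including at the superfluid–Bose glass transition. It implies that the deviation of the local density from unity is not multifractal: its mass exponents are exactly $d(q-1)$. It also implies that, for $d\ge2$, the non-integer sites percolate in every phase once the cutoff defining them is small enough. At strong coupling near unit filling, the critical cutoff is of order $t^2$. Finally, we derive the ground-state distribution of the local density at small hopping $t$. It has integer peaks joined by a background proportional to $t^2/[s^2(1-s)^2]$, where $s$ is the fractional part of the density. The same formula covers commensurate and incommensurate filling.

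## I. Introduction

The Bose–Hubbard model [1] with random site energies is the standard setting for the competition between repulsion and localization [2,3]. Besides the superfluid and the Mott insulator, its phase diagram is expected to contain a gapless, compressible insulator, the Bose glass [3,4].

The spatial structure of this phase is less settled. Niederle and Rieger [5] proposed, within local mean-field theory, that superfluidity sets in when sites of non-integer density percolate. Simulations of hard-core bosons [6] have been read as evidence against a percolation transition.

Hettiarachchilage *et al.* [7] examined the local density by quantum Monte Carlo on lattices of up to $16\times16$ sites. At filling $1.1$ they found a skewed distribution with kurtosis near $8$, signs of multifractality, and a loss of percolation close to the transition. At filling $1$ they found a nearly Gaussian distribution, and concluded that the two fillings need different descriptions. They left the behavior at large sizes open. Later work reported multifractality of the Bose glass in mean-field theory [8] and used extreme local densities to locate the transition numerically in one dimension [9]. We know of no earlier rigorous treatment of these questions.

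In this paper we answer the multifractality and percolation questions of Ref. [7] for the full model, and we compute the distribution at strong coupling. The main tool is a bound on the joint distribution of the local densities. It is inspired by Wegner's bound on the density of states [10], and follows from a volume-independent lower bound on the density response. No assumption about the phase diagram is used.

Section II defines the model. Section III treats arbitrary coupling and contains the multifractal and percolation analyses. Section IV treats strong coupling, and Section V concludes. The Appendices supply the longer proofs.

## II. Model

On the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ and $V=L^d$ sites, let

$$
H=-t\sum_b T_b+\sum_x h_x(n_x),\qquad h_x(n)=\frac U2 n(n-1)+v_xn. \tag{1}
$$

Here $T_b=a_x^\dagger a_y+a_y^\dagger a_x$ for each nearest-neighbor bond $b=(x,y)$, and $t,U,\Delta>0$. The $v_x$ are independent and uniform on $[-\Delta/2,\Delta/2]$. For statements about $L\to\infty$, they are taken from one infinite array. We write $\mathbb P$ and $\mathbb E$ for disorder probability and average.

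The bracket $\langle\cdot\rangle$ is the Gibbs state of $N\ge1$ particles at inverse temperature $\beta$, and $\rho_x=\langle n_x\rangle$. The ground state $\beta=\infty$ is included. It is nondegenerate by the Perron–Frobenius theorem. The matrix $e^{-\beta H}$ has nonnegative entries in the occupation basis.

Fix arbitrary bounds $t\le\bar t$, $N\le\bar\rho V$ and $\beta\ge\beta_0>0$. The choice $\beta=L$ of Ref. [7] is allowed. Positive constants $C,c$ may depend on these bounds and on $d,U,\Delta$, but not on $t$, $L$, $\beta$ or the disorder realization.

**Lemma 1.** *For every integer $p\ge1$, $\langle n_x^p\rangle\le C_p$.*

The proof is in Appendix A. Call an operator *local* if it is a sum of boundedly many products of boundedly many factors, each being $a_z$, $a_z^\dagger$ or a bounded function of the occupations. Lemma 1 gives $\langle O^\dagger O\rangle\le C$ for every local $O$.

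## III. Disorder at Arbitrary Coupling

### A. Density Response

We first show that a bond next to an occupied site always carries kinetic energy. Lemmas 1–3 are proved for finite $\beta$ and pass to the limit $\beta\to\infty$ at fixed $L$.

**Lemma 2.** *For every bond $b=(x,y)$, $\langle T_b\rangle\ge ct(\rho_x+\rho_y)^2$.*

*Proof.* Let $H'=H+tT_b$ be the Hamiltonian without this bond. Duhamel's formula gives

$$
e^{-\beta H}=e^{-\beta H'}+t\int_0^\beta e^{-sH'}T_b\,e^{-(\beta-s)H}\,ds.
$$

Multiply by $T_b$ and take the trace. The first term contributes a nonnegative amount. Let $|i\rangle$ be the eigenstates of $H$, with energies $E_i$ and Gibbs weights $p_i$, and set $w=\langle T_b^2\rangle$. Jensen's inequality gives

$$
\langle T_b\rangle\ge t\int_0^\beta\sum_i p_i\langle i|T_b\,e^{-s(H'-E_i)}T_b|i\rangle\,ds
\ge t\int_0^\beta w\,e^{-sD/w}\,ds,
$$

where $D=\langle T_b[H,T_b]\rangle+t\langle T_b^3\rangle\le C$. Since $w\le C$ and $\beta\ge\beta_0$, the last expression is at least $ctw^2$. The off-diagonal terms of $T_b^2$ have nonnegative expectation, so

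$$
w\ge\langle n_x(n_y+1)+n_y(n_x+1)\rangle\ge\rho_x+\rho_y.\qquad\blacksquare
$$

The response matrix $\chi_{xy}=-\partial\rho_x/\partial v_y$ is minus the Hessian of the free energy. It dominates a weighted lattice Laplacian.

**Lemma 3.** *For every real function $f$ on $\Lambda$,*

$$
f^{\mathsf T}\chi f\ge c\sum_{b=(x,y)}\langle T_b\rangle^2(f_x-f_y)^2. \tag{2}
$$

*Proof.* Write $n(f)=\sum_xf_xn_x$. Bogoliubov's inequality, in its Duhamel form [11], states that for number-conserving $A$,

$$
|\langle[n(f),A]\rangle|^2\le(f^{\mathsf T}\chi f)\,\langle[A^\dagger,[H,A]]\rangle.
$$

Take $A=\sum_b\xi_bJ_b$, with $J_b=a_x^\dagger a_y-a_y^\dagger a_x$ and $\xi_b=\langle T_b\rangle(f_x-f_y)$. Since $[n(f),J_b]=(f_x-f_y)T_b$, the left side is $(\sum_b\xi_b^2)^2$.

Each $[J_b^\dagger,[H,J_{b'}]]$ is local, and for given $b$ it vanishes for all but boundedly many $b'$. The double commutator is therefore at most $C\sum_b\xi_b^2$. This proves (2). $\blacksquare$

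### B. Local Density Distribution

**Theorem 1.** *Let $S$ be a proper subset of $\Lambda$ and let $a>0$. Conditionally on the disorder outside $S$, the vector $(\rho_x)_{x\in S}$ has a probability density. On $[a,\infty)^S$ this density is at most*

$$
\kappa^{|S|},\qquad \kappa=\frac{C}{t^2a^4}. \tag{3}
$$

*Proof.* The map $(v_x)_{x\in S}\mapsto(\rho_x)_{x\in S}$ is the gradient of the free energy. Its Jacobian is $-\chi_S$, where $\chi_S$ is the restriction of $\chi$ to $S$.

All $\langle T_b\rangle$ are positive, and a nonzero function supported on $S$ is not constant on $\Lambda$. Hence (2) makes $\chi_S$ positive definite. The free energy is thus strictly concave on the cube of allowed $v_S$, and its gradient is injective. By a change of variables, the probability density on the image is $\Delta^{-|S|}/\det\chi_S$.

Suppose $\rho_x\ge a$ throughout $S$. Lemma 2 gives $\langle T_b\rangle\ge cta^2$ on every bond touching $S$. Therefore

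$$
\chi_S\ge ct^2a^4D_S,
$$

where $D_S$ is the principal submatrix of the graph Laplacian. This matrix is positive definite with integer entries, so $\det D_S\ge1$. Monotonicity of the determinant gives (3). $\blacksquare$

Invertibility of the potential-to-density map is familiar from lattice density functional theory [12]. What we need here is the quantitative bound, uniform in $L$ and $S$.

Theorem 1 also controls the histogram $\nu_L=V^{-1}\sum_x\delta_{\rho_x}$ of a single sample. For an interval $I\subset[a,\infty)$ and $j<V$, the probability that at least $j$ densities lie in $I$ is at most $(eV\kappa|I|/j)^j$. By the Borel–Cantelli lemma, almost surely every limit point of $\nu_L$ has density at most $e\kappa$ on $(a,\infty)$.

### C. Multifractal Analysis

Following Ref. [7], assign to each site the mass $m_x=|\rho_x-1|$. Let $\bar m_S$ be its average over a set $S$. Divide $\Lambda$ into boxes $B$ of side $\ell\le L/2$, and put $\lambda=\ell/L$. Define

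$$
p_B=\frac{\sum_{x\in B}m_x}{\sum_{x\in\Lambda}m_x},\qquad Z_q=\sum_Bp_B^q.
$$

The mass exponent $\tau(q)$ is the limit of $\ln Z_q/\ln\lambda$ as $\lambda\to0$. With weights $M_B=p_B^q/Z_q$, the singularity spectrum [13] is given by

$$
\alpha(q)=\frac{\sum_BM_B\ln p_B}{\ln\lambda},\qquad f(q)=\frac{\sum_BM_B\ln M_B}{\ln\lambda}.
$$

**Theorem 2.** *(a) For every real $q$ there is a constant $C_{q,t}$ such that, whenever $\ell^d>-q$ and $L$ is large,*

$$
d(q-1)\ln\lambda-C_{q,t}\le\mathbb E\ln Z_q\le\ln\mathbb EZ_q\le d(q-1)\ln\lambda+C_{q,t}. \tag{4}
$$

*Thus both the typical and the averaged mass exponents equal $d(q-1)$.*

*(b) If $\ell^d\ge\ln V$, then with probability at least $1-V^{-2}$, simultaneously for all real $q$,*

$$
|\alpha(q)-d|\le\frac{\ln(C/t^2)}{|\ln\lambda|},\qquad
|f(q)-d|\le\frac{2|q|\ln(C/t^2)}{|\ln\lambda|}. \tag{5}
$$

*Proof.* Let $S$ be a proper subset of $\Lambda$. Split it according to whether $\rho_x\ge1/2$. Sites with $\rho_x<1/2$ have mass above $1/2$, and Theorem 1 with $a=1/2$ applies to the others. Summing over the possible splittings gives, for $\theta>0$,

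$$
\mathbb E\,e^{-\theta|S|\bar m_S}\le\left(e^{-\theta/2}+\frac{2\kappa}{\theta}\right)^{|S|}\le\left(\frac{1+2\kappa}{\theta}\right)^{|S|}.
$$

Markov's inequality with $\theta=1/\delta$ yields

$$
\mathbb P(\bar m_S\le\delta)\le(K\delta)^{|S|},\qquad K=C/t^2. \tag{6}
$$

Integrating this bound,

$$
\mathbb E\,\bar m_S^{-s}\le K^s\frac{|S|}{|S|-s}\qquad(0<s<|S|). \tag{7}
$$

Taking for $S$ all sites but one bounds each fixed negative moment of $\bar m_\Lambda$, uniformly in large $L$. Also $m_x\le C$ by Lemma 1.

Set $u_B=\bar m_B/\bar m_\Lambda$. The mean of $u_B$ over boxes is $1$, and $Z_q=\lambda^{d(q-1)}Y_q$, where $Y_q$ is the mean of $u_B^q$. There are three cases.

- For $q<0$, convexity gives $Y_q\ge1$. Since $u_B^q\le C^{|q|}\bar m_B^{\,q}$, Eq. (7) bounds $\mathbb EY_q$ when $\ell^d>|q|$.
- For $0\le q\le1$, we have $(C/\bar m_\Lambda)^{q-1}\le Y_q\le1$.
- For $q>1$, we have $1\le Y_q\le(C/\bar m_\Lambda)^{q-1}$.

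These bounds and Jensen's inequality prove (4).

For (b), take $\delta=e^{-3}/K$ in (6) and sum over boxes. With probability at least $1-V^{-2}$, every $\bar m_B$ lies between $\delta$ and $C$. Then $|\ln u_B|\le\ln(C/t^2)$ for all $B$. Substituting $p_B=\lambda^du_B$ gives (5). $\blacksquare$

The singularity spectrum therefore collapses to the point $(d,d)$, even at the critical disorder.

The restriction $\ell^d>-q$ in (4) cannot be removed. At $N=V$ and $v=0$, all densities equal $1$. Since $\chi_B$ is invertible, the potentials near zero with $\rho_x=1$ throughout $B$ form a manifold of dimension $V-\ell^d\ge2$. It contains a nonconstant potential, and there $\bar m_\Lambda>0$ by (2). Near that potential, the event $\bar m_B\le\delta$ has probability at least an $L$-dependent constant times $\delta^{\ell^d}$. Hence $\mathbb EZ_q=\infty$ for $q\le-\ell^d$.

### D. Percolation Analysis

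As in Ref. [7], call a site *non-integer* if $m_x\ge\epsilon$, where $0<\epsilon\le1/2$. A sample *percolates* if a nearest-neighbor path of such sites crosses it from top to bottom.

**Theorem 3.** *Let $d\ge2$.*

*(a) At all couplings and fillings, if $\epsilon\le ct^2$, the sample percolates with probability at least $1-L2^{-L}$.*

*(b) Let $\beta=\infty$, $\Delta<U$ and $N/V\to\rho$ with $|\rho-1|<1/(2d-1)$. There is a constant $C_\rho$ such that, for $\epsilon\ge C_\rho t^2$, almost surely no sufficiently large sample percolates.*

*Proof of (a).* Consider an $L\times L$ coordinate square. If it has no vertical non-integer crossing, it has a horizontal crossing of integer sites with nearest-neighbor or diagonal steps. There are at most $L8^L$ choices for the first $L$ distinct sites of that crossing. By Theorem 1, each choice consists of integer sites with probability at most $(2\kappa\epsilon)^L$. Choose $\epsilon\le1/(32\kappa)$. $\blacksquare$

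Part (b) is proved in Section IV C. Part (a) shows that percolation of non-integer sites does not distinguish the phases: it occurs in any insulator once the cutoff is small enough.

## IV. Disorder at Strong Coupling

We now take $\beta=\infty$ and $N/V\to\rho>0$. We let $L\to\infty$ first and then $t\to0$, at fixed $U$ and $\Delta$. Constants may also depend on $\rho$.

### A. Frozen Sites

Let $E_N$ be the ground-state energy and $\psi$ the ground state.

**Lemma 4.** *For every potential, $E_{N+1}+E_{N-1}\ge2E_N$.*

The proof is in Appendix B. Set $\mu_L=E_N-E_{N-1}$, abbreviated to $\mu$ within a sample. Then $\psi$ is a ground state of $\mathcal H=H-\mu\sum_xn_x$ on the whole Fock space. Consequently

$$
\langle A^\dagger[\mathcal H,A]\rangle\ge0 \tag{8}
$$

for every local $A$. Convexity gives $\mu\ge E_1\ge-2dt-\Delta/2$, and Appendix A gives $\mu\le C$.

Define the addition energies of an isolated site, its occupation and its gap by

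$$
e_x(k)=v_x+Uk-\mu,\qquad n_x^0=\#\{k\ge0:e_x(k)<0\},\qquad g_x=\min_{k\ge0}|e_x(k)|.
$$

**Lemma 5.** *For every site,*

$$
|\rho_x-n_x^0|\le\langle(n_x-n_x^0)^2\rangle\le Ct^2/g_x^2. \tag{9}
$$

*If $g_x=|e_x(k)|\le U/4$, then also*

$$
\langle\operatorname{dist}(n_x,\{k,k+1\})^2\rangle\le Ct^2. \tag{10}
$$

*Proof.* Let $T_x$ be the sum of $T_b$ over bonds touching $x$. Let $W$ be $h_x(n_x)-\mu n_x$ minus its minimum. Subtracting the ground-state energy from $\mathcal H$ leaves

$$
W+H_{\rm out}-tT_x\ge0,
$$

where $H_{\rm out}$ acts on the other sites. Testing on vectors with $n_x=n_x^0$ shows that $H_{\rm out}\ge0$.

The nonnegative operators $W$ and $H_{\rm out}$ commute, and $(W+H_{\rm out})\psi=tT_x\psi$. Hence $\|W\psi\|\le t\|T_x\psi\|\le Ct$.

Now $W\ge g_x|n_x-n_x^0|$, which proves the second inequality in (9). The first holds because occupations are integers. In the resonant case $W\ge\frac34U\operatorname{dist}(n_x,\{k,k+1\})$, which proves (10). $\blacksquare$

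The chemical potential depends on the whole sample, so we explain how to average. Almost surely, the empirical distribution of every finite pattern of the $v_x$ converges to its product law. Along a subsequence with $\mu_L\to\mu$, the same holds for patterns of $v_x-\mu_L$. The events used below are defined by finitely many polynomial inequalities in such patterns, so their boundaries have probability zero. Their spatial frequencies therefore converge to probabilities computed at the *fixed* value $\mu$.

### B. Local Density Distribution

Let $R(\mu)=\mathbb En_x^0$ at fixed $\mu$. This function is continuous, piecewise linear and nondecreasing. Choose $\mu_0$ with $R(\mu_0)=\rho$, and let $\nu_0$ be the law of $n_x^0$ at $\mu_0$. The levels that cross the chemical potential are

$$
\mathcal K=\{k\ge0:|\mu_0-Uk|<\Delta/2\}.
$$

**Theorem 4.** *Almost surely, every limit point $\nu$ of the histograms $\nu_L$ has the following properties.*

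*(a) The Wasserstein-1 distance between $\nu$ and $\nu_0$ is at most $Ct$.*

*(b) Suppose $\mathcal K\ne\emptyset$ and $|\mu_0-Uk|\ne\Delta/2$ for all $k\ge0$. For every closed interval $I\subset(0,1)$ and every $k\in\mathcal K$,*

$$
\nu(k+I)=\frac{d\,t^2}{\Delta^2}(k+1)\sum_{j\in\mathcal K}(j+1)\int_I\frac{ds}{s^2(1-s)^2}+o(t^2). \tag{11}
$$

*For $k\notin\mathcal K$, $\nu(k+I)=o(t^2)$. The errors are uniform over limit points.*

*Proof of (a).* Pass to a subsequence with $\mu_L\to\mu$. Since $\mathbb P(g_x\le s)\le Cs$, Lemmas 1 and 5 give

$$
\limsup\frac1V\sum_x|\rho_x-n_x^0|\le C\,\mathbb E\min(1,t^2/g_x^2)\le Ct.
$$

In particular,

$$
|R(\mu)-\rho|\le Ct. \tag{12}
$$

The occupation $n_x^0$ is monotone in $\mu$. Its laws at $\mu$ and $\mu_0$ are therefore at Wasserstein distance $|R(\mu)-\rho|$. $\blacksquare$

Part (b) is proved in Appendix C. The leading contribution comes from resonant pairs of sites, in the spirit of Mott's pair argument [14]. The work lies in showing that the rest of the interacting system contributes only $o(t^2)$.

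Since the densities are bounded, part (a) determines all limiting moments. Two cases in $d=2$ are instructive.

- **Incommensurate filling, $\rho=1.1$ and $\Delta<U$.** The peaks at $1$ and $2$ have weights $0.9$ and $0.1$. The skewness tends to $8/3$ and the kurtosis to $73/9\simeq8.11$, in agreement with the plateau near $8$ reported in Ref. [7]. Between the peaks, the probability density is $8(t/\Delta)^2/[s^2(1-s)^2]$.
- **Commensurate filling, $\rho=1$ and $U<\Delta<3U$.** Here $\mu_0=U/2$. There are peaks at $0$, $1$ and $2$, the outer ones each with weight $(\Delta-U)/(2\Delta)$. The skewness tends to $0$ and the kurtosis to $\Delta/(\Delta-U)$. The background has the same shape as before, with prefactor $6$ on $(0,1)$ and $12$ on $(1,2)$ in place of $8$.

In the second case the limiting law is continuous as $\rho$ passes through $1$. The skewness vanishes because the outer peaks balance, and the distribution is not Gaussian. The commensurate data of Ref. [7], taken at $U=22t$ near the tip of the Mott lobe, lie outside this asymptotic regime.

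Lemma 5 also explains why small samples can look multifractal. Take $1<\rho<2$, $\Delta<U$ and fixed $\ell$. A positive fraction of boxes, bounded below as $t\to0$, contain only sites with $n_x^0=1$ and $g_x\ge c$. Their mass is $O(t^2)$, so for $q<0$ the factor $Y_q$ is at least of order $t^{2q}$. This large prefactor bends a finite-size estimate of $\tau(q)$ without changing the exponent.

### C. Percolation Threshold

*Proof of Theorem 3(b).* Fix a small $\zeta>0$ and a finite grid of spacing $\zeta$ covering the possible values of $\mu_L$. Let $\mu'$ be the nearest grid point. Any site with

$$
\mu'-U+2\zeta\le v_x\le\mu'-2\zeta \tag{13}
$$

has $n_x^0=1$ and $g_x\ge\zeta$. By (9), it has $m_x\le Ct^2/\zeta^2$, and so is an integer site when $\epsilon\ge C_\rho t^2$ with $C_\rho$ large.

For $\Delta<U$, the variable $n_x^0$ takes at most two adjacent values. By (12), almost surely for large $L$, the grid point $\mu'$ is one for which (13) fails with probability

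$$
p\le|R(\mu')-1|+4\zeta/\Delta\le|\rho-1|+C(\zeta+t).
$$

Choose $\zeta$ small and then $C_\rho$ large. Since $\epsilon\le1/2$, this forces $t$ to be small, and $p<1/(2d-1)$.

At each fixed grid point, the failures of (13) are independent. The probability of a path of $L$ failures is at most $2dV(2d-1)^Lp^L$. Summing over the grid and applying the Borel–Cantelli lemma completes the proof. $\blacksquare$

For $d=2$ this includes $\rho=1.1$. Percolation is lost at a hopping of order $\sqrt\epsilon$, a scale that tends to zero with the cutoff.

## V. Conclusion

We have bounded the joint distribution of the local densities of the disordered Bose–Hubbard model at all couplings. The multifractality suggested in Ref. [7] does not survive the thermodynamic limit, even at criticality. The percolation threshold of non-integer sites depends on the cutoff, and can be moved past any given point of the phase diagram. At strong coupling, one explicit law describes both commensurate and incommensurate filling and accounts for the observed kurtosis.

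These results do not locate the superfluid transition or prove that the histogram has a unique limit at general coupling. They also leave open multifractality of other quantities, such as the superfluid amplitude or the low-energy excitations.

## Appendix A: Moments of the Occupation Number

Let $F_N$ be the free energy of the $N$-particle sector, and let $A$ map that sector to sector $N'$. We use the energy–entropy inequality [15] in the form

$$
\langle A^\dagger[H,A]\rangle_N\ge(F_{N'}-F_N)\langle A^\dagger A\rangle_N-\beta^{-1}\langle AA^\dagger\rangle_{N'}. \tag{A1}
$$

To verify it, apply Jensen's inequality to $e^{-\beta(E_f-E_i)}$ with weights proportional to $e^{-\beta E_i}|A_{fi}|^2$. This gives

$$
e^{-\beta(F_{N'}-F_N)}\frac{\langle AA^\dagger\rangle_{N'}}{\langle A^\dagger A\rangle_N}
\ge\exp\left(-\beta\frac{\langle A^\dagger[H,A]\rangle_N}{\langle A^\dagger A\rangle_N}\right).
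$$

Taking logarithms and using $\ln u\le u$ yields (A1).

For $N\le\bar\rho V$, an evenly filled Fock state has energy at most $CV$. The entropy is at most $(N+V)\ln2$, so $\langle H\rangle_N\le CV$. Since $T_b\le n_x+n_y$, it follows that $\sum_x\langle n_x^2\rangle_N\le CV$.

Apply (A1) to $A=a_x^\dagger$ in sector $N-1$, and sum over $x$. The hopping contributes a nonpositive amount to the commutator. Thus

$$
(F_N-F_{N-1})(N-1+V)\le\sum_x\langle(n_x+1)(v_x+Un_x)\rangle_{N-1}+N/\beta\le CV.
$$

Hence $F_N-F_{N-1}\le C$.

Let $X_p$ be the maximum of $\langle n_x^p\rangle_N$ over sites and over $N\le\bar\rho V$. Write $n^{(p)}=n(n-1)\cdots(n-p+1)$. For $A=a_x^p$,

$$
[H,A]=-A\,[h_x(n_x)-h_x(n_x-p)]+tp\sum_{y\sim x}a_x^{p-1}a_y.
$$

The bracket is at least $p[U(n_x-p)-\Delta/2]$. The Cauchy–Schwarz and Hölder inequalities give $|\langle A^\dagger a_x^{p-1}a_y\rangle|\le X_p$. Therefore

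$$
\langle A^\dagger[H,A]\rangle_N\le-pU\langle n_x^{(p+1)}\rangle_N+C_pX_p.
$$

For $N\ge p$, (A1) bounds the left side below by $-C_p(1+X_p)$. For $N<p$ the factorial moment vanishes. Since $n^{p+1}\le n^{(p+1)}+C_pn^p$, we obtain

$$
X_{p+1}\le C_p(1+X_p).
$$

For $p=1$, the inequality $X_1\le\sqrt{X_2}$ closes this bound. Induction proves Lemma 1. $\blacksquare$

## Appendix B: Convexity in the Particle Number

The argument follows the stable-polynomial method used by Wei and by Jiang to prove concavity of sector spectral radii [16].

Represent $a_x^\dagger$ by $z_x$ and $a_x$ by $\partial/\partial z_x$. A polynomial is *stable* if it has no zero with all $\operatorname{Im}z_x>0$. We use two known facts. By Laguerre's theorem, $(e^{-sn^2})_{n\ge0}$ is a multiplier sequence for $s>0$ [17]. Multiplying the coefficient of $z_x^n$ by the $n$th term of a positive multiplier sequence preserves stability [18]. Positive rescaling of a variable also preserves stability, so $e^{-sh_x(n_x)}$ does too.

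The operator $e^{st\sum_bT_b}$ substitutes $e^{st\mathsf A}z$ for $z$, where $\mathsf A$ is the adjacency matrix. This matrix exponential has nonnegative entries and positive diagonal, so the substitution preserves stability. By the Trotter formula and Hurwitz's theorem, $e^{-\beta H}(1+\sum_xz_x)^M$ is stable for every $M$.

Setting all $z_x=z$ gives a polynomial $\sum_Nc_Nz^N$ with positive coefficients and only real zeros. Newton's inequalities imply $c_N^2\ge c_{N-1}c_{N+1}$.

In each sector $N\le M$, the initial vector and the evaluation functional both have positive overlap with the ground state. Hence $-\beta^{-1}\ln c_N\to E_N$ as $\beta\to\infty$. Taking $M\ge N+1$ proves Lemma 4. $\blacksquare$

## Appendix C: Resonant Sites and Pairs

Here we prove Theorem 4(b). Under its assumptions, $R$ has positive slope near $\mu_0$, so (12) gives $\mu=\mu_0+O(t)$. For small $t$, only levels in $\mathcal K$ can be close to zero. Near zero, each such level has probability density $1/\Delta$.

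### 1. A cluster estimate

Let $X$ be a site or a bond, with $g_z\le U/4$ on its sites. Let $\Pi$ project onto the two resonant occupations of each site of $X$. Compress the Hamiltonian of the isolated cluster to this space. Choose eigenvectors $|\alpha\rangle$ of definite particle number, with projectors $\Pi_\alpha$ and energies $\mathcal E_\alpha\ge\mathcal E_0$. If $g_*$ is the smallest gap among the outside neighbors of $X$, then

$$
(\mathcal E_\alpha-\mathcal E_0)\langle\Pi_\alpha\rangle\le Ct^2/g_*. \tag{C1}
$$

To prove this, apply (8) to $A=|0\rangle\langle\alpha|$. Write $T_{\rm in}$ for the internal hopping and $T_\partial$ for the hopping across the boundary of $X$. The latter changes the particle number in $X$, so $A^\dagger T_\partial A=0$. We obtain

$$
(\mathcal E_\alpha-\mathcal E_0)\langle\Pi_\alpha\rangle
\le t\langle\Pi_\alpha T_{\rm in}(1-\Pi)\rangle+t\langle\Pi_\alpha T_\partial\rangle.
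$$

The first term is $O(t^2)$ by (10).

Each summand $O$ of $\Pi_\alpha T_\partial$ changes the occupation of an outside neighbor $z$. If $Q_z$ projects onto $n_z\ne n_z^0$, then $O=Q_zO+(1-Q_z)OQ_z$. Hence $|\langle O\rangle|\le C\|Q_z\psi\|\le Ct/g_z$ by (9). Since $g_*\le C$, this proves (C1).

### 2. Reduction to two cases

Fix $\eta>0$ with $I\subset[2\eta,1-2\eta]$. Constants may now depend on $\eta$. Suppose $\rho_x\in k+[\eta,1-\eta]$.

By (9), $g_x\le Ct$. By (10), the resonant level is $k$, and both occupations $k$ and $k+1$ have probability at least $\eta/2$. In particular $k\in\mathcal K$.

Let $y$ be a neighbor with the smallest gap. Applying (C1) to $X=\{x\}$ gives

$$
g_x\le Ct,\qquad g_xg_y\le Ct^2. \tag{C2}
$$

This event has probability $O(t^2\ln(1/t))$. Set

$$
\gamma=t^{1/4},\qquad \gamma'=t^{1/8},\qquad \hat g_z=\operatorname{dist}(v_z-\mu,U\mathbb Z)\le g_z.
$$

We discard two parts of (C2).

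- Some $z\ne x,y$ within distance two of $x$ has $\hat g_z<\gamma'$. By independence and a union bound, this has probability $O(t^2\gamma'\ln(1/t))=o(t^2)$.
- We have $\hat g_y<\gamma<g_y$. The near resonance then belongs to a negative level index, so $g_y\ge U/2$. Thus $g_x\le Ct^2$, and the probability is $O(t^2\gamma)=o(t^2)$.

There remain the isolated case $\hat g_y\ge\gamma$ and the paired case $g_y\le\gamma$.

### 3. An isolated resonance

Put $e=e_x(k)$, so that $|e|\le Ct^2/\gamma$. We dress the lowering operator $A_0=|k\rangle\langle k+1|_x$ to first order, as in the Schrieffer–Wolff method [19].

Write $\mathcal H=\mathcal H_0-tT$, where $T=\sum_bT_b$. Define $G$ by dividing each nonzero matrix element of $T_x$ by the corresponding change of $\mathcal H_0$, so that $[\mathcal H_0,G]=T_x$. Each denominator has the form $\pm(v_z-v_x)+Un$, with $z\sim x$ and integer $n$. Its modulus is at least $\gamma/2$, so $\gamma G$ is local.

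For $A=A_0+t[G,A_0]$, the Jacobi identity gives the exact relation

$$
[\mathcal H,A]=-eA-t^2Y,\qquad Y=[T,[G,A_0]].
$$

The operator $\gamma Y$ is local, lowers the particle number by one, and acts within distance two of $x$. Applying (8) to $A$ and $A^\dagger$ yields

$$
e\langle A^\dagger A\rangle+t^2\langle A^\dagger Y\rangle\le0,\qquad
e\langle AA^\dagger\rangle+t^2\langle AY^\dagger\rangle\ge0. \tag{C3}
$$

Let $P$ impose $n_x\in\{k,k+1\}$ and $n_z=n_z^0$ on all other sites within distance two. Lemma 5 gives $\|(1-P)\psi\|\le Ct/\gamma$. On these sites define the real number

$$
\sigma=\langle k,n^0|Y|k+1,n^0\rangle,\qquad |\sigma|\le C/\gamma.
$$

Let $w_+$ and $w_-$ be the probabilities of $n_x=k+1$ and $n_x=k$. Replace $A$ by $A_0$, insert $P$ on both sides, and use number conservation. This gives

$$
\begin{aligned}
\langle A^\dagger A\rangle&=w_++O(t/\gamma),&
\langle A^\dagger Y\rangle&=\sigma w_++O(t/\gamma^2),\\
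\langle AA^\dagger\rangle&=w_-+O(t/\gamma),&
\langle AY^\dagger\rangle&=\sigma w_-+O(t/\gamma^2).
\end{aligned}
$$

Since $w_\pm\ge\eta/2$, the two inequalities (C3) imply

$$
|e+t^2\sigma|\le Ct^3/\gamma^2.
$$

The number $\sigma$ depends on $e$ only through the denominators of $G$, and $|\partial\sigma/\partial e|\le C/\gamma^2$. Replacing it by its value at $e=0$ adds an error $O(t^4/\gamma^3)$, which is smaller.

Given the other potentials, $e$ is thus confined to an interval of length $O(t^3/\gamma^2)=O(t^{5/2})$. Isolated resonances contribute $o(t^2)$.

### 4. A resonant pair

Let $j\in\mathcal K$ be the resonant level of $y$. Define

$$
\bar e=\frac{e_x(k)+e_y(j)}2,\qquad \delta=\frac{e_x(k)-e_y(j)}2,
$$

$$
t'=t\sqrt{(k+1)(j+1)},\qquad r=\sqrt{\delta^2+t'^2}.
$$

Up to a common constant, the compressed pair has energies $0$, $\bar e-r$, $\bar e+r$ and $2\bar e$. Its gap is $\big||\bar e|-r\big|$.

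Discard the event that this gap is below $\omega=t^2\gamma'^{-3/2}$. Since $|\delta|\le\gamma$, its probability is $O(\gamma\omega)=O(t^{33/16})=o(t^2)$.

Otherwise (C1), with $g_*\ge\gamma'$, and (10) give $1-\langle\Pi_0\rangle\le C\gamma'^{1/2}$. Hence $\rho_x$ differs from its value in the pair ground state by $O(\gamma'^{1/4})=o(1)$.

That value is an integer unless $|\bar e|<r$. When $|\bar e|<r$, it is $k+s$, where

$$
s=\frac12\left(1-\frac\delta r\right),\qquad
r=\frac{t'}{2\sqrt{s(1-s)}},\qquad
\left|\frac{d\delta}{ds}\right|=\frac{2r^3}{t'^2}.
$$

The area element is $de_x\,de_y=2\,d\bar e\,d\delta$. The region with $|\bar e|<r$ and $s\in I$ therefore has area

$$
\int_I4r\left|\frac{d\delta}{ds}\right|ds=\frac{t'^2}{2}\int_I\frac{ds}{s^2(1-s)^2}. \tag{C4}
$$

Multiply by the probability density $\Delta^{-2}$, and sum over the $2d$ neighbors and over $j\in\mathcal K$. With $I$ enlarged by $o(1)$, this proves the upper bound in (11).

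For the lower bound, shrink $I$ by $o(1)$ and start from the regions counted in (C4). In these regions both gaps are $O(t)$. Remove configurations with pair gap below $\omega$, or with another site within distance two of $x$ having $\hat g_z<\gamma'$. This costs $o(t^2)$. The remaining events are disjoint for different $(y,j)$, and on each of them $\rho_x\in k+I$.

The averaging argument of Section IV A transfers both bounds to $\nu_L$. The integral is continuous in the endpoints of $I$, so they also hold for every limit point $\nu$. $\blacksquare$
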